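\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Onset of chaos in a one-block model for earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaos is proved for a block that slides on a plane under velocity-weakening friction and is held by two unequal springs. Throughout the mixed regime of creep and stick-slip, the rescaled return map near the critical pulling direction converges to $w\mapsto we^{rw(1-w)}$ as the pulling speed $\nu$ tends to zero. Period doubling begins at an angle of order $(\ln 1/\nu)^{-3/2}$ from that direction, with an explicit prefactor. The topological entropy is positive on an interval of directions whose length does not vanish with $\nu$, and there is a chaotic attractor for a set of directions of positive measure. Arbitrarily weak anisotropy suffices. For strong anisotropy and friction opposite to the velocity, positive entropy is also proved in the pure stick-slip regime.

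\medskip\noindent{\it Keywords:} Earthquake models; Dry friction; Unimodal maps; Chaos
\end{abstract}

\section{Introduction}

Spring-block models, which go back to Burridge and Knopoff \cite{BK}, are a natural setting in which to ask how much structure a fault needs in order to slip irregularly. Simulations indicate that two blocks are enough \cite{HT,MSV}. One block on a line moves periodically, but under slow pulling it passes abruptly from creep to stick-slip as the velocity weakening is increased \cite{VVN,V96}. Ryabov and Ito \cite{RI} let the block move in a plane and observed intermittent chaos. Montagne and Vasconcelos \cite{MV} showed, by linearizing the onset of slip, that this planar model has three regimes. In terms of the stiffness ratio $\kappa>1$ and the friction parameter $\gamma$, these are pure creep ($\gamma<1$), a mixed regime ($1<\gamma^2<\kappa$) and pure stick-slip ($\gamma^2>\kappa$). In the last two they found period doubling and chaos numerically, for $\gamma=6.5$ and large $\kappa$, on varying the pulling direction $\theta_\nu$. Chaos has been proved for externally forced friction oscillators, for instance in \cite{Kr}, but we know of no proof for the planar model, nor of a formula for its onset.

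This paper supplies both. In the whole mixed regime we compute the limiting return map near the direction $\theta_c$ that separates creep from stick-slip, and deduce period doubling, positive entropy and chaotic attractors (Theorem~\ref{mixed}). In particular, the range of directions beyond $\theta_c$ in which the creep fixed point continues as a stable stick-slip cycle, seen in \cite{MV}, closes as the pulling speed tends to zero. A different argument gives chaos in the pure stick-slip regime (Theorem~\ref{pure}).

\section{The model}

We use the dimensionless variables of \cite{MV}. The block has position $\vec q$, and the stiffness matrix is $K=\mathrm{diag}(\kappa,1)$. Let $\vec n(\theta)=(\cos\theta,\sin\theta)$ and $\vec n^\perp(\theta)=(-\sin\theta,\cos\theta)$. The surface moves with velocity $\vec\nu=\nu\vec n(\theta_\nu)$. We write the stress, the slip velocity and the loading rate as
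\[
\vec\sigma=K\vec q=\rho\,\vec n(\theta),\qquad
\vec v=\vec\nu-\dot{\vec q}=v\,\vec n(\theta-\chi),\qquad \vec j=K\vec\nu,
\]
with $|\chi|\le\pi$. A stuck block is carried by the surface until $\rho=1$. It then slips according to
\begin{equation}\label{model}
\dot{\vec\sigma}=\vec j-K\vec v,\qquad
\dot{\vec v}=\vec\sigma-\Phi(2\gamma v)\,\vec n(\theta-m\chi),\qquad \Phi(x)=\frac1{1+x},
\end{equation}
until $v$ vanishes with $\rho<1$.

The factor $m$ expresses the rule of \cite{RI,MV} for the direction of friction. In the acceleration phase $m=1-e^{-\Omega v}$, where $\Omega>0$. In the deceleration phase, which we take to be the part of the event after the first zero of $\dot v$, we have $m=1$. We also allow $\Omega=\infty$, that is, $m\equiv1$. This is the usual law, with friction always opposite to the relative velocity. An event that starts at the angle $\theta$ is followed by one that starts at $f(\theta)$, and $f$ is the return map.

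Put $u=v\cos\chi$ and $p=v\sin\chi$. In the frame $(\vec n,\vec n^\perp)$, Eq.~\eqref{model} reads
\begin{align}
\dot\rho&=\vec j\cdot\vec n-Au-Bp, &
\rho\dot\theta&=\vec j\cdot\vec n^\perp+Bu+Dp,\label{stress}\\
\dot u&=\rho-\Phi\cos m\chi-p\dot\theta, &
\dot p&=u\dot\theta-kp,\label{vel}
\end{align}
where
\[
k=\frac{\Phi\sin m\chi}{v\sin\chi},\quad
A=\vec n\cdot K\vec n,\quad B=-\vec n^\perp\cdot K\vec n=-\tfrac12A'(\theta),\quad D=\vec n^\perp\cdot K\vec n^\perp .
\]

We shall use a standard criterion for chaos \cite{LY,BGMY}. Suppose that $f$ is continuous on $[\theta_1,\theta_3]$ and that
\begin{equation}\label{triple}
\theta_1<\theta_2<\theta_3,\qquad f(\theta_1)<\theta_2,\quad f(\theta_2)>\theta_3,\quad f(\theta_3)<\theta_1 .
\end{equation}
Then the image of $[\theta_1,\theta_2]$ covers $[\theta_2,\theta_3]$, whose image covers both intervals. Hence $[\theta_1,\theta_3]$ contains periodic orbits of all periods, and a compact invariant set with topological entropy at least $\ln\frac{1+\sqrt5}2$. We say that a map with these two properties is \emph{topologically chaotic}.

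Below, $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such factors.

\section{Analysis of the model and results}

We first study the nucleation of an event that starts at $\theta_0$. Let $A_0=A(\theta_0)$ and $\alpha=\vec j\cdot\vec n(\theta_0)$. The linear approximation of \cite{V96,MV} gives a slip speed $u_0$ with
\begin{equation}\label{lin}
u_0(0)=0,\qquad \dot u_0=\alpha W(t),\qquad W(t)=e^{\gamma t}\,\frac{\sin\omega t}{\omega},\qquad \omega^2=A_0-\gamma^2 .
\end{equation}
We need error bounds that hold however long the nucleation lasts. We prove them for complex data and complex time, so that bounds on derivatives will follow from Cauchy's estimates.

Fix $\Omega$, and let $K$, $\gamma$ and $\theta_0$ stay bounded. Let $\Gamma=[0,t_*]$ be a segment in the complex plane, let $E(t)$ be a positive weight on $\Gamma$, and put $g=\min(1,|t|)$. Assume that on $\Gamma$
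\begin{equation}\label{H1}
|\arg t_*|\le\tfrac1{10},\quad |\arg\dot u_0|\le\tfrac1{10},\quad |\vec j|\le CE,\quad |u_0|\asymp g^2E .
\end{equation}
Assume also that there is $\mu\asymp1$ such that, whenever $t'$ precedes $t$ and $x=|t-t'|$,
\begin{equation}\label{H2}
\begin{gathered}
|W(t-t')|\le Cxe^{\mu x},\qquad |\dot W(t-t')|\le C(1+x)e^{\mu x},\\
E(t')\le C(1+x)e^{-\mu x}E(t).
\end{gathered}
\end{equation}

\begin{lem}\label{nuc}
If $E(t_*)$ is small enough, depending only on the constants above, the equations of the acceleration phase have a solution on $\Gamma$ that starts from rest and satisfies
\begin{equation}\label{est}
\frac u{u_0}-1,\ \chi,\ \rho-1,\ \theta-\theta_0=O(gE),\qquad
\rho-1+2\gamma u=\dot u_0+O(g^2E^2).
\end{equation}
At fixed $t/t_*$ it is holomorphic in $\theta_0$, $\vec j$ and $t_*$. For real data it is the only solution.
\end{lem}

\begin{proof}
Take as unknowns $U=u/u_0-1$ and $Z=(h,\rho-1,\theta-\theta_0)$, where $h=p/u$, with the norm $\|\cdot\|=\sup_\Gamma|\cdot|/(gE)$. Define $N_1$ and $N_2$ by writing the first equations in \eqref{vel} and \eqref{stress} as
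\[
\dot u=\rho-1+2\gamma u+N_1,\qquad \dot\rho=\alpha-A_0u+N_2 .
\]
Given $(U,Z)$, obtain new functions $\rho$ and $\theta$ by integrating the expressions for $\dot\rho$ and $\dot\theta$ in \eqref{stress}. With the same expression for $\dot\theta$, put
\begin{align*}
u^{\rm new}&=u_0+\int_0^t\big[\dot W(t-t')N_1+W(t-t')N_2\big]dt',\\
h^{\rm new}&=\frac1u\int_0^t\exp\Big(-\int_{t'}^tk\Big)\,u\dot\theta\,dt' .
\end{align*}
Fixed points of this map are solutions.

Consider the set $\|Z\|\le M_1$, $\|U\|\le M_2$, and let $\bar E=\sup gE\le CE(t_*)$ be small in terms of $M_1$ and $M_2$. The quantity $k/\Omega$, or $ku_0$ if $\Omega=\infty$, is an analytic function of $(u,U,h)$ close to $1$. Thus $\mathrm{Re}(k\,dt)\ge|k\,dt|/2$ on $\Gamma$. The expressions for $\dot\rho$ and $\dot\theta$ are $O(E)$, and \eqref{H2} gives $\int_0^tg^iE^n|dt'|\le Cg^{i+1}E^n$ for $n=1,2$. Hence $\|Z^{\rm new}\|$ is bounded independently of $M_1$ and $M_2$, which fixes $M_1$.

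Next,
\begin{align*}
N_1&=O(|u|^2+|h|^2+|uh|E)=O(g^2E^2),\\
N_2&=O(E|\theta-\theta_0|+|uh|)=O(gE^2).
\end{align*}
The weight $E^2$ grows at twice the rate of the kernels, so $u^{\rm new}-u_0=O(g^3E^2)$. The constant depends on $M_1$ but not on $M_2$, which fixes $M_2$.

The same bounds apply to differences. A variation $(\delta U,\delta Z)$ changes $u$ and $k$ by relative amounts $O(\bar E(\|\delta U\|+\|\delta Z\|))$. The effect of the change in $k$ is controlled by
$\int_0^t|k|\,|\exp(-\int_{t'}^tk)|\,|dt'|\le2$. We obtain
\[
\|\delta Z^{\rm new}\|\le C\bar E(\|\delta Z\|+\|\delta U\|),\qquad
\|\delta U^{\rm new}\|\le C\|\delta Z\|+C\bar E\|\delta U\| .
\]
The map is therefore a contraction in the norm $\|Z\|+\bar E^{1/2}\|U\|$. Its iterates are holomorphic in the data, and so is their limit. The last estimate in \eqref{est} follows by integrating $\dot\rho=\alpha-A_0u+N_2$.

Finally, take any real solution. Since $k\ge0$, we have $|p|\le\int_0^t|u\dot\theta|\,dt'=O(t^2)$, and so $\dot u\ge\alpha t/2$ for small $t$. It follows that $h=O(t)$, and then that $U=O(t)$. The contraction estimate on a short interval now gives uniqueness there. After that the equations are regular.
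\end{proof}

\noindent{\it Creep and stick-slip}: $1<\gamma^2<\kappa$.
The critical direction $\theta_c\in(0,\pi/2)$ is defined by $A(\theta_c)=\gamma^2$ \cite{MV}. There $B$ equals $B_c=\sqrt{(\kappa-\gamma^2)(\gamma^2-1)}$. For $\theta<\theta_c$ put
\begin{equation}\label{defS}
\ell(\theta)=\frac{\pi\gamma}{\sqrt{A(\theta)-\gamma^2}},\qquad
S(\theta)=\frac\nu\gamma\,e^{1+\ell(\theta)},\qquad \Delta=\theta_\nu-\theta_c .
\end{equation}
The quantity $S$ is the near-critical slip size of the linear theory, whose exponential growth is familiar from the block on a line \cite{VVN,V96}. In the plane the slip path also bends towards the softer spring, and we have to compute this second-order effect. Let
\begin{equation}\label{beta}
a=\frac\kappa{\gamma^2},\quad b=\frac{\beta B_c}2,\quad
\beta=1-\frac{2\gamma}{e^2\Omega}\int_0^\infty(1+x)^2e^{-2x}\big(1-e^{-\Omega x/\gamma}\big)dx ,
\end{equation}
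with $\beta=1$ for $\Omega=\infty$. Since $1-e^{-y}\le y$, we have $\beta\ge1-9/(4e^2)>2/3$.

\begin{lem}\label{map}
For small $\delta$, the return map extends holomorphically in $(\ell,\Delta)$ to the region
$\mathrm{Re}\,\ell>1/\delta$, $|\mathrm{Im}\,\ell|<1/20$, $|S|<\delta$, $|\Delta|<\delta$. There
\begin{equation}\label{normal}
f(\theta)-\theta=aS\,\big[(\theta_\nu-\theta)P-bS\,Q\big],
\end{equation}
where $P$ and $Q$ are holomorphic and tend to $1$ as $\delta\to0$, uniformly in $\ell$, $\Delta$ and $\nu$.
\end{lem}

\begin{proof}
Call the initial angle $\theta_0$, put $\epsilon=\nu e^\ell$, and let $o(1)$ refer to $\delta\to0$.

\emph{Acceleration.} Take
\[
t_*=\pi/\omega=\ell/\gamma,\qquad d=\min(|t|,|t_*-t|),\qquad E=\nu|e^{\gamma t}|(1+d).
\]
On $\Gamma$ the product $\omega t$ is real and runs over $[0,\pi]$. So $W$ has small argument and $|W|\asymp|e^{\gamma t}|d$. This gives \eqref{H1} and \eqref{H2}, with $\mu=\gamma\cos\arg\ell$ and $E(t_*)=|\epsilon|$. Since $\alpha/\nu\to\gamma^2$ and $\nu t_*/\epsilon\to0$, Lemma~\ref{nuc} and \eqref{stress} give, for bounded $\tau=t-t_*$,
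\begin{equation}\label{prof}
\frac u\epsilon\to V(\tau)=(1-\gamma\tau)e^{\gamma\tau},\quad
\frac{\rho-1}\epsilon\to-\gamma^2\!\int_{-\infty}^\tau\! V,\quad
\frac{\theta-\theta_0}\epsilon\to B_c\!\int_{-\infty}^\tau\! V .
\end{equation}
The equation for $p$ then gives
\begin{equation}\label{plim}
\frac p{\epsilon^2}\to B_c\int_{-\infty}^\tau e^{-\Omega(\tau-\tau')}V(\tau')^2d\tau' .
\end{equation}
For $\Omega=\infty$ this limit is zero, because $|k|\ge c/|\epsilon|$. All these limits may be integrated over $\Gamma$, since $E/|\epsilon|\le(1+|\tau|)e^{-\mu|\tau|}$.

\emph{The switch.} If $\Omega=\infty$, put $t_1=t_*$. Otherwise the equations for the four scaled variables in \eqref{prof} and \eqref{plim} have bounded holomorphic right-hand sides near the state at $t_*$. The solution thus extends to a fixed disc about $t_*$, on which $\dot v/\epsilon\to-\gamma^2\tau e^{\gamma\tau}$. By Rouch\'e's theorem $\dot v$ has a unique zero $t_1=t_*+o(1)$ in the disc, and $t_1$ is holomorphic in the data. For real data it is the first zero. Indeed, on $\Gamma$
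\[
\dot v=\rho\cos\chi-\Phi\cos\big((1-m)\chi\big)=\dot u_0+O(g^2E^2),\qquad \dot u_0\asymp E\min(1,d),
\]
so $\dot v>0$ for $0<t<t_*-C\epsilon$.

\emph{Deceleration.} After $t_1$ we have $\dot v=\rho\cos\chi-\Phi$ and $v\dot\chi=v\dot\theta-\rho\sin\chi$. Put $(\hat v,\hat\rho,\hat\theta,\hat\chi)=(v,\rho-1,\theta-\theta_0,\chi)/\epsilon$, and introduce a real time $z\ge0$ by $dt=\hat v\,dz$. While the scaled variables are bounded, their derivatives in $z$ are
\begin{align*}
\hat v'&=\hat v\,[\hat\rho+2\gamma\hat v+o(1)], & \hat\rho'&=\hat v\,[-\gamma^2\hat v+o(1)],\\
\hat\theta'&=\hat v\,[B_c\hat v+o(1)], & \hat\chi'&=\hat\theta'-\epsilon^{-1}[1+o(1)]\hat\chi .
\end{align*}
As $\arg\epsilon$ is small, the last equation gives $|\hat\chi|\le C(e^{-cz/|\epsilon|}+|\epsilon|)$. By Gronwall's inequality, on any bounded range of $z$ the other three variables follow the profiles \eqref{prof}, with $d\tau=V\,dz$.

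Along these profiles, as $z\to\infty$, we have $\tau\to1/\gamma$, $\hat v\to0$ and $\hat\rho\to-e\gamma$. So at a large fixed $z$, $\hat v$ is small and $\mathrm{Re}(\hat v'/\hat v)<-2\gamma$. From then on $\hat v$ decays exponentially, and $\hat\rho$ and $\hat\theta$ change too little to spoil the decay. The state thus converges uniformly to a holomorphic limit. For real data the block stops in finite time $t$ with $\rho<1$. This phase contributes only $O(|\epsilon|^3)$ to $\int p\,dt$.

\emph{Reloading.} Let $s_\parallel$ and $s_\perp$ be the components of the total slip $\int\vec v\,dt$ along $\vec n(\theta_0)$ and $\vec n^\perp(\theta_0)$. Since $\int_{-\infty}^{1/\gamma}V=e/\gamma$, we have $s_\parallel=S[1+o(1)]$. Similarly,
\begin{align*}
s_\perp&=\int\big[u\sin(\theta-\theta_0)-p\cos(\theta-\theta_0)\big]dt\\
&=B_c\epsilon^2\Big[\frac{e^2}{2\gamma^2}-\int_{-\infty}^0V^2\,\frac{1-e^{\Omega\tau}}\Omega\,d\tau+o(1)\Big]=bS^2[1+o(1)].
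\end{align*}
Only slip changes the coordinate of the block across the pulling direction. On the circle $\rho=1$ this coordinate is $\Pi(\theta)=\vec n^\perp(\theta_\nu)\cdot K^{-1}\vec n(\theta)$. Hence, exactly,
\[
\Pi(f(\theta_0))-\Pi(\theta_0)=s_\parallel\sin(\theta_\nu-\theta_0)-s_\perp\cos(\theta_\nu-\theta_0).
\]
Near $\theta_c$ we have $\Pi'=\gamma^2/\kappa+o(1)$, and inverting $\Pi$ gives \eqref{normal}.
\end{proof}

The two terms in \eqref{normal} compete. Pulling turns the stress towards $\theta_\nu$, where slips are larger, and the bending of a large slip turns it back. The scales on which they balance are, with $L=\ln(1/\nu)$ and for $\Delta>0$,
\begin{equation}\label{scales}
\Delta_\nu=\pi\gamma^2\sqrt{\frac\beta\kappa}\;L^{-3/2},\qquad
r=2\Big(\frac\Delta{\Delta_\nu}\Big)^2,\qquad w=\frac{bS(\theta)}\Delta .
\end{equation}
Fix a small $\delta$, and let $\mathcal A$ be the arc of real $\theta$ on which $\ell\ge2/\delta$ and $S\le\delta/2$.

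\begin{thm}\label{mixed}
Let $1<\gamma^2<\kappa$ and $0<\Omega\le\infty$.
\begin{enumerate}
\item[(a)] As $\nu\to0$, the map $f$, written in the coordinate $w$, converges to
\[
G_r(w)=w\,e^{rw(1-w)}
\]
with all derivatives in $(w,r)$, on compact subsets of $(0,\infty)^2$.
\end{enumerate}
Moreover, there are constants $\delta',C>0$ such that the following hold for all sufficiently small $\nu$.
\begin{enumerate}
\item[(b)] For $|\Delta|\le\delta'$, $f$ has exactly one fixed point in $\mathcal A$. It is stable for $\Delta<\Delta_1$ and unstable for $\Delta>\Delta_1$, where $\Delta_1/\Delta_\nu\to1$. At $\Delta_1$ there is a supercritical period doubling.
\item[(c)] For every $\Delta\in[\sqrt2\,\Delta_\nu,\delta']$, $f$ is topologically chaotic.
\item[(d)] The range $0<\Delta<C\Delta_\nu$ contains, for every period, an interval on which $f$ has an attracting orbit of that period. It also contains a set of positive measure on which $f$ has an ergodic absolutely continuous invariant probability measure. For $\Delta$ in this set, almost every orbit that starts in a certain arc, independent of $\nu$, is distributed according to that measure and has a positive Lyapunov exponent.
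\end{enumerate}
\end{thm}

\begin{proof}
From \eqref{defS} and $A'=-2B$ we have, for large $\ell$,
\begin{equation}\label{ell}
\theta_c-\theta\sim\frac{\pi^2\gamma^2}{2B_c\ell^2},\qquad
\ell'(\theta)\sim\frac{B_c\ell^3}{\pi^2\gamma^2},\qquad \ell=L+\ln(\gamma S)-1 .
\end{equation}
In particular $\ell\le L$ on $\mathcal A$. Put $\Lambda=B_cL^3/(\pi\gamma)^2$, so that $r=a\Lambda\Delta^2/b$. Then \eqref{normal} becomes
\begin{equation}\label{scaled}
\Lambda\,[f(\theta)-\theta]=rw\Big[\Big(1+\frac{\theta_c-\theta}\Delta\Big)P-wQ\Big].
\end{equation}

(a) Let $(w,r)$ range over a thin complex neighborhood of the compact set. Then $|S|\asymp L^{-3/2}$, $\ell\sim L$ and $(\theta_c-\theta)/\Delta=O(L^{-1/2})$. Lemma~\ref{map} applies with arbitrarily small $\delta$, so the right side of \eqref{scaled} tends uniformly to $rw(1-w)$. The step $f(\theta)-\theta=O(L^{-3})$ is much shorter than $|\theta_c-\theta|$, so $\ell'\sim\Lambda$ along it. Hence the increment of $\ln w$, which equals that of $\ell$, tends to $rw(1-w)$. Cauchy's estimates give the derivatives.

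We record that $G_r'=(1+rw-2rw^2)e^{rw(1-w)}$. The quadratic factor has one root $w_0>1/2$ and one root $\tilde w<0$. Therefore
\[
\big(G_r''/G_r'\big)'=-(w-w_0)^{-2}-(w-\tilde w)^{-2}-2r<0 .
\]
So $G_r$ is unimodal on $(0,\infty)$, with a nondegenerate maximum and negative Schwarzian derivative. Indeed $2G_r'G_r'''-3(G_r'')^2<0$ everywhere. By (a), $f$ inherits these properties on compact sets.

(b) Write \eqref{normal} as $f(\theta)-\theta=aSP\,[\theta_\nu-H(\theta)]$, where $H=\theta+bSQ/P$. Let $\approx$ mean equality up to a factor that is close to $1$ for small $\delta$ and $\nu$. Cauchy's estimate in $\ell$ gives $H'\approx1+bS\ell'>0$ on $\mathcal A$. At the left end of $\mathcal A$ we have $H<\theta_c-c\delta^2$, and at the right end $H>\theta_c+c\delta$. So for small $\delta'$ there is exactly one fixed point, and at that point
\[
bS\approx\Delta+\theta_c-\theta,\qquad 1-f'\approx aS+abS^2\ell' .
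\]
If $\Delta\le\Delta_\nu/2$, then \eqref{ell} bounds $S\sqrt{ab\ell'}$ by a quantity $\approx2^{-1/2}+O(\ell^{-1/2})$, so $|f'|<1$. If $\Delta\ge\sqrt2\Delta_\nu$, then $\ell\sim L$ and $1-f'\approx r\ge4$, so $f'<-1$. In between, $1/2\le r\le4$, and by (a) the multiplier converges to $G_r'(1)=1-r$ together with its derivative in $r$. It therefore crosses $-1$ exactly once, near $r=2$. The negative Schwarzian derivative makes the bifurcation supercritical.

(c) Here $r\ge4$. The three points $\bar w=1.35\,e^{-0.47r}$, $1/2$ and $1.35$ satisfy \eqref{triple} for $G_r$. Indeed $\bar w<0.21$ and $r\bar w<0.83$, so
\[
G_r(\bar w)<0.21\,e^{0.83}<\tfrac12,\quad G_r(\tfrac12)\ge\tfrac e2>1.35,\quad G_r(1.35)=1.35\,e^{-0.4725r}<\bar w .
\]
By (a) this settles the range $4\le r\le20$.

For $r\ge20$ and $\Delta\le\delta'$, let $\theta_1,\theta_2,\theta_3$ be the points with $w=1/r,\,1/2,\,2$. They lie in $\mathcal A$ if $\delta'$ is small. Since $r=O(L^3)$, between them $\ell=L+O(\ln L)$ and $\ell'\sim\Lambda$. Both coefficients inside the bracket in \eqref{scaled} lie in $[0.9,1.1]$. So $\Lambda[f(\theta)-\theta]$ is at most $1.1$ at $\theta_1$, at least $r/6$ at $\theta_2$, and at most $-r$ at $\theta_3$. On the other hand, $\Lambda(\theta_2-\theta_1)\sim\ln(r/2)$ and $\Lambda(\theta_3-\theta_2)\sim\ln4$. This gives \eqref{triple}.

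(d) We use the following form of Jakobson's theorem \cite{J,TTY}, which was applied to the related Ricker family in \cite{Th}. Consider an analytic family of unimodal interval maps with a nondegenerate critical point and negative Schwarzian derivative. Suppose that at some parameter all periodic orbits are repelling, and an iterate of the critical point crosses a fixed point with nonzero relative speed. Then for a set of nearby parameters of positive measure there is an absolutely continuous invariant probability measure. For these maps such a measure is ergodic and describes almost every orbit, and almost every orbit has a positive Lyapunov exponent \cite{BL,Ke}.

We first find a crossing for $G_r$. Put $w_i=G_r^i(w_0)$. For $r\ge4$ the map increases on $(0,1/2]$ and $G_r(1/2)>1$. So the fixed point $1$ has successive preimages $1/2>\xi_1>\xi_2>\dots\to0$. They are continuous in $r$, and $\xi_i\ge e^{-ir/4}$ because $G_r(w)\le we^{r/4}$. Choose $n\ge4$ such that $\xi_{n-2}<w_2$ at $r=4$. As $r\to\infty$ we have $w_1\ge e^{r/4}/2$, so $w_2$ decays faster than any exponential. Hence $w_2=\xi_{n-2}$ at some $r_*>4$. There
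\[
w_2<\dots<w_{n-1}<\tfrac12<w_0<w_n=1<w_1 .
\]

To see that the crossing is transversal, let $\zeta_i=d\ln w_i/dr$. Then
\[
\zeta_{i+1}=(1+rw_i-2rw_i^2)\,\zeta_i+w_i(1-w_i).
\]
The first factor vanishes for $i=0$, is negative for $i=1$, and exceeds $1$ for $2\le i<n$. Thus $\zeta_1>0$ and $\zeta_2<-w_1(w_1-1)$. Also,
\[
\sum_{i=2}^{n-1}w_i(1-w_i)=-\frac{\ln w_2}r=w_1(w_1-1)-\frac{\ln w_1}r<-\zeta_2 .
\]
By induction $\zeta_i\le\zeta_2+\sum_{l=2}^{i-1}w_l(1-w_l)<0$ for $2\le i\le n$. In particular $\zeta_n\ne0$.

Now take $J=[w_-,w_+]$, with $w_+$ large and then $w_-$ small, so that $G_r$ maps $J$ into its interior for $1/2\le r\le r_*+1$. For small $\nu$, (a) shows that $f$ does the same, and that it has a transversal crossing at a parameter near $r_*$. At that parameter all periodic orbits in $J$ lie between the first two images of the critical point. By Singer's theorem \cite{Si} a nonrepelling one would attract the critical orbit, but that orbit lands on a repelling fixed point. So all are repelling, and Jakobson's theorem applies.

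The kneading sequence of $f$ is $\mathrm L^\infty$ at $r=1/2$ and $\mathrm R\mathrm L^{n-2}\mathrm R^\infty$ at the crossing. A $C^1$ family realizes every admissible kneading sequence between two that it realizes \cite{CE}. As $n\ge4$, this yields superstable orbits of all periods.

It remains to identify the arc. Let $\theta\in\mathcal A$ lie to the left of $J$. Then $f(\theta)>\theta$ by the proof of (b). Since $\ell\le L$ and $\Delta=O(L^{-3/2})$,
\[
f(\theta)-\theta\le CS(\Delta+\ell^{-2})\le Cw\ell^{-3},
\]
with $C$ independent of $w_-$. So one step increases $\ln w$ by at most $Cw_-<1$. The orbit cannot jump over $J$, and therefore enters it. As $f$ is analytic and not constant, preimages of null sets are null. The conclusions thus hold almost everywhere on the arc $2/\delta\le\ell\le3/\delta$.
\end{proof}

The proof uses only that $\Phi$ is analytic near zero, with $\Phi(x)=1-x+O(x^2)$. The limiting map and the onset law \eqref{scales} are therefore the same for all such friction laws.

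\medskip
\noindent{\it Pure stick-slip}: $\gamma^2>\kappa$.
Now events do not become small as $\nu\to0$, and Lemma~\ref{map} is not available. For large $\kappa$, however, events are of two sharply different kinds. Some relax only the stiff spring, while others run away along the soft one. The steep transition between them folds the return map. Let $\psi$ be the direction of $\vec j$, so that $\tan\theta_\nu=\kappa\tan\psi$.

\begin{thm}\label{pure}
Let $\Omega=\infty$, and fix $\bar\gamma>1$ and $0<\psi<1/(25\bar\gamma)$. Put $\gamma=\bar\gamma\sqrt\kappa$. For every sufficiently large $\kappa$ there is $\nu_0>0$ such that $f$ is topologically chaotic for all $\nu<\nu_0$.
\end{thm}

\begin{proof}
Multiply time and velocity by $\sqrt\kappa$. This gives \eqref{model} with $K=\mathrm{diag}(1,1/\kappa)$, with $\bar\gamma$ in place of $\gamma$, and with $\vec j=j\,\vec n(\psi)$, where $j$ is proportional to $\nu$. If the theorem fails, there is a sequence of counterexamples along which $\kappa\to\infty$ and $j\kappa\to0$. All limits below refer to this sequence. We write $\vec\sigma=(X,Y)$, and $\theta$ now denotes the initial angle.

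\emph{Nucleation.} Let $\lambda_\pm=\bar\gamma\pm\sqrt{\bar\gamma^2-A(\theta)}$, so that
\[
W=e^{\lambda_+t}\,\frac{1-e^{-(\lambda_+-\lambda_-)t}}{\lambda_+-\lambda_-}.
\]
Fix a small $E_*>0$, and take $t_*=\ln(E_*/j)/\lambda_+$ and $E=je^{\lambda_+t}$. For $\theta$ in a fixed thin complex neighborhood of $[0,\pi/2]$, $W$ has small argument on $\Gamma$ and $|W|\asymp ge^{\lambda_+t}$. So Lemma~\ref{nuc} applies with $\mu=|\lambda_+|$. The state at time $t_*$ is then a bounded holomorphic function of $\theta$. By Montel's theorem we may assume that it converges to an analytic function of $\theta$. From now on $0<\theta\le\theta_m=\pi/2-E_*^{2/3}$.

\emph{Continuity of $f$.} The mode energies $\mathcal E_x=X^2+v_x^2$ and $\mathcal E_y=Y^2+v_y^2/\kappa$ satisfy
\[
\dot{\mathcal E}_x=2jX\cos\psi-2\Phi v_x^2/v,\qquad
\dot{\mathcal E}_y=2jY\sin\psi-2\Phi v_y^2/(\kappa v).
\]
On $[t_*-1,t_*]$ we have $v\asymp E_*$, and the direction of $\vec v$ is $\theta+O(E_*)$. So $v_x\ge cE_*^{5/3}$ there, and friction removes from $\mathcal E_x$ at least a fixed amount $2c_0>0$.

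While $\mathcal E_x+\mathcal E_y\le1-c_0$, there is a fixed $v_0>0$ such that $\dot v\le\rho-\Phi\le-c$ for $v\le v_0$. For $v\ge v_0$, the sum $\mathcal E_x+\mathcal E_y$ decreases at a rate of at least $c/\kappa$. The event therefore ends by the time $t_*+C\kappa$, and $j(t_*+C\kappa)\to0$. The final stress $(X_e,Y_e)$ satisfies
\begin{equation}\label{end}
X_e^2\le\cos^2\theta-c_0,\qquad Y_e^2\le\sin^2\theta+o(1).
\end{equation}
The equations are regular for $v>0$, and once $v\le v_0$ the remaining time is $O(v)$. Hence $(X_e,Y_e)$ is continuous in $\theta$, and so is the minimum $Y_{\min}$ of $Y$ during the event. Reloading along $\vec n(\psi)$ gives
\begin{equation}\label{reload}
\sin(f(\theta)-\psi)=Y_e\cos\psi-X_e\sin\psi,\qquad |f(\theta)-\psi|<\pi/2 .
\end{equation}
Thus $f$ is continuous.

\emph{The limiting event.} On bounded time intervals after $t_*$, the motion converges to a solution of
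\[
\dot X=-v_x,\qquad \dot{\vec v}=(X,Y)-\Phi(2\bar\gamma v)\,\vec v/v,\qquad Y\equiv\sin\theta .
\]
Define $v_*$ by $\Phi(2\bar\gamma v_*)=Y$. Let $\mathcal S$ be the set of $\theta$ for which $v$ falls below $v_0$, so that the block stops. Let $\mathcal R$ be the set for which $v_y$ exceeds $v_*$. In that case $\dot v_y\ge Y-\Phi(2\bar\gamma v_y)$ shows that $v_y\to\infty$. Both sets are open in $(0,\theta_m]$. Let $\mathcal N$ be the set of remaining angles.

For $\theta\in\mathcal N$ the orbit is bounded and $v\ge v_0$. LaSalle's principle, applied to $\mathcal E_x$, shows that its limit set lies on the line $X=v_x=0$. On that line every point with $v_y<v_*$ stops. So the orbit converges to the equilibrium $X=v_x=0$, $v_y=v_*$. This is a hyperbolic saddle. Across the line the linearization is $\ddot X+(Y/v_*)\dot X+X=0$, which is stable. The unstable manifold lies in the line, and one of its branches stops while the other runs away.

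It follows that, near each of its points, $\mathcal N$ is the set of $\theta$ whose orbit lies on the local stable manifold at a fixed large time. That manifold is analytic and depends analytically on $Y$, so $\mathcal N$ is locally the zero set of an analytic function.

Next, $\frac d{dt}(X^2+v^2)=2(Yv_y-\Phi v)\le0$ while $v\le v_*$, and initially $X^2+v^2<4$. So $\theta\in\mathcal S$ whenever $v_*\ge2$, and in particular for $\theta\le1/(5\bar\gamma)$. Consequently $\mathcal N$ contains no interval, since by analyticity a maximal one would extend beyond its left end. At $\theta_m$ we have $v_*\asymp E_*^{4/3}$, whereas initially $v_y\asymp E_*$, so $\theta_m\in\mathcal R$. Hence $\inf\mathcal R$ exceeds $5\psi$ and is approached from the left by points of $\mathcal S$. We can thus fix $\theta_2\in\mathcal S$ and $\theta_4\in\mathcal R$ with
\[
5\psi<\theta_2<\theta_4<\theta_2+\tfrac14c_0\sin\psi .
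\]

\emph{The three points.} We return to the sequence. The event that starts at $\theta_2$ ends within a bounded time after $t_*$, so $Y=\sin\theta_2+o(1)$ throughout it. By \eqref{end}, $X_e\le\cos\theta_2-c_0/2$. Then \eqref{reload} gives
\[
f(\theta_2)\ge\theta_2+\tfrac12c_0\sin\psi-o(1)>\theta_4 .
\]

The event that starts at $\theta_4$ reaches a state with $v_y>0$ and $\Phi(2\bar\gamma v_y)<\psi/4$. After that, $v_y$ increases for as long as $Y\ge\psi/4$. Since the event ends, $Y_{\min}(\theta_4)\le\psi/4$. By continuity there is $\theta_3\in(\theta_2,\theta_4)$ with $Y_{\min}(\theta_3)=\psi/2$. During the event that starts at $\theta_3$ we have $Y>0$, hence $v_y\ge0$ and $\dot Y\le j$. So $Y_e\le\psi/2+o(1)$, and
\[
\sin(f(\theta_3)-\psi)\le\psi/2+\sin\psi+o(1)<\sin2\psi .
\]
Thus $f(\theta_3)<3\psi$.

Finally, put $\theta_1=3\psi$. By \eqref{end} and \eqref{reload}, $\sin(f(\theta_1)-\psi)\le\sin4\psi+o(1)$, so $f(\theta_1)\le5\psi+o(1)<\theta_2$. Hence \eqref{triple} holds far enough along the sequence, which is a contradiction.
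\end{proof}

\section{Conclusions}

We have proved that a single block on a plane, pulled at constant velocity, can be chaotic in both regimes where chaos had been seen numerically. In the mixed regime the limiting return map is explicit, and the angle between the critical direction and the first period doubling is asymptotically $\pi\gamma^2(\beta/\kappa)^{1/2}(\ln1/\nu)^{-3/2}$. In the limit of slow pulling, creep therefore borders directly on chaos, however close $\kappa$ is to $1$. The slips on the chaotic attractors have size of order $(\ln1/\nu)^{-3/2}$, far larger than the creep steps of order $\nu$. In this model, then, the pulling speed continues to affect the pattern of events even when it is extremely small.

The results have several limits. The convergence is governed by $\ln(1/\nu)$, and we do not claim that the leading-order formula is accurate at the speeds simulated in \cite{MV}. Theorems~\ref{mixed}(c) and \ref{pure} give chaotic invariant sets, while attraction is proved only in Theorem~\ref{mixed}(d). Coexisting attractors made of large slips are not excluded. Chaos in the pure stick-slip regime with finite $\Omega$ remains unproved.

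\begin{thebibliography}{99}
\bibitem{BK} R. Burridge, L. Knopoff, Bull. Seismol. Soc. Am. 57 (1967) 341.
\bibitem{HT} J. Huang, D. L. Turcotte, Geophys. Res. Lett. 17 (1990) 223.
\bibitem{MSV} M. de Sousa Vieira, Phys. Rev. Lett. 82 (1999) 201.
\bibitem{VVN} G. L. Vasconcelos, M. de Sousa Vieira, S. R. Nagel, Physica A 191 (1992) 69.
\bibitem{V96} G. L. Vasconcelos, Phys. Rev. Lett. 76 (1996) 4865.
\bibitem{RI} V. B. Ryabov, K. Ito, Pure Appl. Geophys. 158 (2001) 919.
\bibitem{MV} R. Montagne, G. L. Vasconcelos, Complex dynamics in a one-block model for earthquakes, arXiv:nlin/0408016 (2004).
\bibitem{Kr} K. U. Kristiansen, A stiction oscillator under slowly varying forcing: uncovering small scale phenomena using blowup, arXiv:2102.10658 (2021).
\bibitem{LY} T.-Y. Li, J. A. Yorke, Amer. Math. Monthly 82 (1975) 985.
\bibitem{BGMY} L. Block, J. Guckenheimer, M. Misiurewicz, L.-S. Young, in: Lecture Notes in Math. 819, Springer, 1980, p. 18.
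\bibitem{J} M. V. Jakobson, Commun. Math. Phys. 81 (1981) 39.
\bibitem{TTY} Ph. Thieullen, C. Tresser, L.-S. Young, J. Anal. Math. 64 (1994) 121.
\bibitem{Th} H. Thunberg, SIAM Rev. 43 (2001) 3.
\bibitem{BL} A. M. Blokh, M. Yu. Lyubich, Ann. Sci. \'Ecole Norm. Sup. 24 (1991) 545.
\bibitem{Ke} G. Keller, Ergodic Theory Dynam. Systems 10 (1990) 717.
\bibitem{Si} D. Singer, SIAM J. Appl. Math. 35 (1978) 260.
\bibitem{CE} P. Collet, J.-P. Eckmann, Iterated Maps on the Interval as Dynamical Systems, Birkh\"auser, 1980.
\end{thebibliography}

\end{document}
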